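\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\LS}{\on{LocSys}}
\newcommand{\IndCoh}{\on{IndCoh}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\Coh}{\on{Coh}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Eis}{\on{Eis}}
\newcommand{\CT}{\on{CT}}
\newcommand{\Nilp}{{\on{Nilp}}}
\newcommand{\Sing}{\on{Sing}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Maps}{{\mathcal M}aps}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\pt}{\mathrm{pt}}
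\newcommand{\dr}{\mathrm{dR}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\sfp}{{\mathsf p}}
\newcommand{\sfq}{{\mathsf q}}
\newcommand{\sfa}{{\mathsf a}}
\newcommand{\sfb}{{\mathsf b}}

\begin{document}

\title[Generation by Eisenstein series]{The kernel of the spectral constant term\\ and generation by Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arinkin and Gaitsgory proved that Eisenstein series generate the ind-coherent sheaves on the stack of local systems that have nilpotent singular support and live on the reducible locus. We give a short proof that takes from the theory of singular support only its definition.

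We first show that generation holds with no condition on the singular support. This comes down to Borel's fixed point theorem and the acyclicity of the bundles $\Omega^i(i)$, $i>0$, on projective space. The nilpotent case follows because the Eisenstein functor commutes, up to a nilpotent error, with the action of invariant polynomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\ssec{The goal of this paper}

\sssec{}

Fix an algebraically closed field $k$ of characteristic $0$ and a smooth projective connected curve $X$ over it. For an affine algebraic group $H$, we write $\LS_H$ for the derived stack of de Rham $H$-local systems on $X$.

\medskip

Let $G$ be a connected reductive group; it is the group denoted by $\check G$ in \cite{AG}. In that paper, D.~Arinkin and D.~Gaitsgory attach to an object of $\IndCoh(\LS_G)$ its singular support. This is a closed set of pairs $(\sigma,A)$, where $\sigma$ is a local system and $A$ is a horizontal section of $\fg^*_\sigma$. The pairs with $A$ nilpotent form a closed subset $\Nilp$, and the corresponding category $\IndCoh_\Nilp(\LS_G)$ is the spectral side of the geometric Langlands correspondence.

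\sssec{}

Their main theorem accounts for this choice of category. A parabolic $P\subset G$, with unipotent radical $U$ and Levi quotient $M$, defines a diagram and a functor
$$\LS_G\overset{\sfp}\longleftarrow \LS_P\overset{\sfq}\longrightarrow \LS_M,\qquad
\Eis_P:=\sfp_*\circ \sfq^!:\IndCoh(\LS_M)\to \IndCoh(\LS_G).$$
Let $\red_P\subset \LS_G$ be the image of $\sfp$, and let $\red$ be the union of these closed subsets over $P\neq G$. For a closed subset $S\subset \LS_G$, let $\Nilp|S$ be the part of $\Nilp$ lying over $S$.

\begin{thm}[Arinkin--Gaitsgory] \label{t:main} \hfill

\smallskip

\noindent{\em(a)} For every $P$, the functor $\Eis_P$ sends $\IndCoh_\Nilp(\LS_M)$ to $\IndCoh_{\Nilp|\red_P}(\LS_G)$, and its image generates the latter category.

\smallskip

\noindent{\em(b)} These images, taken over all $P\neq G$, generate $\IndCoh_{\Nilp|\red}(\LS_G)$.

\smallskip

\noindent{\em(c)} The images $\Eis_P(\QCoh(\LS_M))$, taken over all $P$ including $G$ itself, generate $\IndCoh_\Nilp(\LS_G)$.
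\end{thm}

Point (b) is the main result of \cite{AG}, Theorem 13.3.6. Point (a) is its refinement, Theorem 13.4.2, together with Proposition 13.2.6, and point (c) is Corollary 13.3.10. Our goal is a short proof of all three.

\ssec{The method}

\sssec{}

The key observation is that generation has nothing to do with nilpotence. Let
$$\CT_P:\IndCoh(\LS_G)\to \IndCoh(\LS_M)$$
be the right adjoint of $\Eis_P$. We will prove:

\begin{thm} \label{t:kernel}
Let $\CF$ be any object of $\IndCoh(\LS_G)$. If $\CT_P(\CF)=0$, then the fiber of $\CF$ at every geometric point of $\red_P$ is zero.
\end{thm}

Singular support appears neither in this statement nor in its proof. The argument is as follows. To show that the fiber of $\CF$ at $\sigma$ vanishes, it is enough to verify one vanishing statement for each hyperplane in the obstruction space $H^2(X_\dr,\fg_\sigma)$; this is a cohomology calculation on projective space. By Poincar\'e duality, such a hyperplane is given by an infinitesimal automorphism of $\sigma$. The latter preserves some $P$-reduction of $\sigma$, and the fiber of $\sfq$ through this reduction supplies the required vanishing.

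\sssec{}

Nilpotence is put in afterwards. Each homogeneous invariant polynomial on $\fg^*$ acts as a cohomological operator on both $\IndCoh(\LS_G)$ and $\IndCoh(\LS_M)$. An object has nilpotent singular support exactly when it is torsion for those of positive degree. Comparing the two actions, we obtain:

\begin{prop} \label{p:preserve}
Both $\Eis_P$ and $\CT_P$ preserve the subcategories $\IndCoh_\Nilp$.
\end{prop}

Points (a) and (b) of Theorem \ref{t:main} are formal consequences of these two statements. Point (c) needs one further lemma, about irreducible local systems.

\ssec{Comparison with the original proof}

\sssec{}

In \cite{AG}, the theorem is deduced from two general results on categories with prescribed singular support. One expresses a quasi-smooth pullback as a tensor product of DG categories (Corollary 7.6.2). The other determines the category generated by a proper pushforward (Theorem 7.8.2). They rest on the theory developed in Sects.~3--7 of that paper, and are extended to stacks in Sect.~8.

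\medskip

We use neither result. We also have no need for $\mathbb E_2$-algebras, tensor products of categories, the Koszul duality equivalence, or singular support on $\LS_P$. From \cite{AG} we take the definitions, and the standard facts about $\LS_H$ that are needed to state the theorem (Sect.~\ref{sss:LS}).

\begin{rem}
Three ideas of the original proof survive here: restricting sheaves to derived points, the affineness of $\sfq$ up to a unipotent group, and finding a reduction as a fixed point. Appendix \ref{s:other} gives the references, and indicates the relation to other work, notably Dade's lemma and the paper of C.~Elliott and P.~Yoo.
\end{rem}

\ssec{Organization of the paper}

In Sect.~\ref{s:criterion} we establish a criterion for a fiber of an ind-coherent sheaf to vanish, and in Sect.~\ref{s:kernel} we apply it to prove Theorem \ref{t:kernel}. Singular support first appears in Sect.~\ref{s:inv}, where we prove Proposition \ref{p:preserve}. In Sect.~\ref{s:main} we deduce Theorem \ref{t:main}.

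\ssec{Conventions}

\sssec{DG categories}

We write $\Maps(-,-)$ for the complex of maps in a DG category and $\Hom^\bullet(-,-)$ for its cohomology. A family of objects \emph{generates} a cocomplete DG category if its right orthogonal in that category is zero. A subcategory is \emph{thick} if it is closed under shifts, cones and direct summands.

\sssec{Ind-coherent sheaves} \label{sss:indcoh}

Schemes and algebraic stacks are derived and almost of finite type. We use the formalism of \cite{Ga}: the pullback $g^!$, the pushforward $g_*$ for schematic $g$, base change, the projection formulas, and the adjunction $(g_*,g^!)$ for proper $g$. Restriction always means $!$-pullback.

\medskip

A morphism is \emph{quasi-smooth} if its cotangent complex is perfect of Tor-amplitude $\geq -1$. A quasi-smooth schematic morphism $g$ is, locally, the embedding of the derived zero locus of finitely many functions followed by a smooth map. Thus it has finite Tor-dimension, and $g_*$ has a left adjoint $g^*$ that preserves coherence. Moreover, $g^!\simeq \omega_g\otimes g^*$ for a shifted line bundle $\omega_g$; see \cite[Propositions 3.5.4 and 7.3.8]{Ga}. In particular, on a quasi-smooth scheme $Z$ we have $\Perf(Z)\subset \Coh(Z)$, and pushforward to the point is $\Gamma(Z,-)=\Maps(\CO_Z,-)$.

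\medskip

If $\CZ$ is a quasi-compact algebraic stack with affine diagonal, then $\IndCoh(\CZ)$ is compactly generated, and its compact objects are the coherent ones \cite[Theorem 0.4.5 and Proposition 3.4.2]{DG}.

\sssec{Fibers} \label{sss:fibers}

The letter $K$ always denotes an algebraically closed extension of $k$. Extension of scalars $\CF\mapsto \CF_K$ commutes with the functors above. The \emph{fiber} of $\CF$ at a $K$-point $z$ is $\CF_z:=z^!(\CF_K)$.

\medskip

An object whose fibers all vanish is zero. Indeed, on a smooth affine variety $\IndCoh$ is the same as $\QCoh$, and the assertion is \cite[Lemma 2.12]{Ne}. The general case follows by passing to an atlas and using Noetherian induction, since restriction to a closed subscheme is conservative on objects supported on it set-theoretically \cite[Proposition 4.1.7]{Ga}.

\sssec{Local systems} \label{sss:LS}

By definition, $\LS_H$ is the stack of maps $X_\dr\to \pt/H$. For $H=G,P,M$ it is a quasi-compact algebraic stack with affine diagonal. Its tangent complex is
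$$T_\sigma(\LS_H)=\Gamma(X_\dr,\fh_\sigma)[1],$$
functorially in $H$, so it is quasi-smooth; see \cite[Sect.~10]{AG} for a review. The map $\sfp$ is schematic and proper: taking the value of a reduction at a point of $X$ embeds $\LS_P$ as a closed substack in a $G/P$-bundle over $\LS_G$.

\section{A criterion for the vanishing of a fiber} \label{s:criterion}

In this section we show that the fiber of an ind-coherent sheaf at a point $z$ of a quasi-smooth stack $\CZ$ can be tested on hyperplanes in $H^1(T_z(\CZ))$.

\ssec{Derived points}

\sssec{}

For a finite-dimensional vector space $V$, set
$$\Lambda_V:=\Sym(V^*[1]),\qquad W_V:=\Spec(\Lambda_V).$$
The scheme $W_V$ is quasi-smooth and has a single point $0$, with tangent complex $V[-1]$. Let $\delta\in \Coh(W_V)$ be the skyscraper at this point, so that $\CF_0=\Maps(\delta,\CF)$. A linear map $\phi:V'\to V$ induces a finite map $W_{V'}\to W_V$, also denoted by $\phi$.

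\begin{lem} \label{l:points}
Let $z$ be a $k$-point of a quasi-smooth algebraic stack $\CZ$. Then $j\mapsto H^1(dj)$ is a bijection from homotopy classes of pointed maps $(W_V,0)\to (\CZ,z)$ to linear maps $V\to H^1(T_z(\CZ))$.
\end{lem}

\begin{proof}
We climb the finite Postnikov tower of $\Lambda_V$. Its first stage is the split square-zero extension $k\oplus V^*[1]$. Homotopy classes of pointed maps from the spectrum of this ring form the space $H^1(T_z(\CZ))\otimes V^*$.

For $n\geq 2$, the $n$-th stage is a square-zero extension of the previous one by $(\wedge^nV^*)[n]$. The obstruction to extending a map lies in $H^{n+1}(T_z(\CZ))\otimes \wedge^nV^*$, and the extensions, up to homotopy, form a torsor under $H^n(T_z(\CZ))\otimes \wedge^nV^*$. Both groups vanish because $\CZ$ is quasi-smooth.
\end{proof}

\begin{lem} \label{l:transfer} \hfill

\smallskip

\noindent{\em(a)} Let $Z$ be an affine quasi-smooth scheme, and let $j:W_V\to Z$ be such that $H^1(dj)$ is bijective. If $\CF\in \IndCoh(Z)$ is right orthogonal to $\Perf(Z)$, then $\Gamma(W_V,j^!\CF)=0$.

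\smallskip

\noindent{\em(b)} Let $\phi:V'\to V$ be linear, and let $\CF\in \IndCoh(W_V)$. If $\Gamma(W_{V'},\phi^!\CF)=0$, then $\Gamma(W_V,\CF)=0$.
\end{lem}

\begin{proof}
In (a), the relative tangent complex of $j$ at $0$ is concentrated in degree $1$. Hence $j$ is a quasi-smooth closed embedding, and $j_*\CO$ is perfect. Therefore $\Gamma(W_V,j^!\CF)=\Maps(j_*\CO,\CF)=0$.

\medskip

In (b), let $I$ be the image of $\phi$. As a $\Lambda_V$-module, $\Lambda_{V'}\simeq \Lambda_I\otimes \Lambda_{\ker(\phi)}$ contains $\Lambda_I$ as a direct summand, so $\Maps(\Lambda_I,\CF)=0$. On the other hand, $\Lambda_V\simeq \Lambda_I\otimes \Lambda_{V/I}$ is a finite iterated extension of shifts of $\Lambda_I$. Hence $\Maps(\Lambda_V,\CF)=0$.
\end{proof}

\ssec{The family of hyperplanes}

The following calculation is the heart of the proof.

\begin{prop} \label{p:hyperplanes}
Let $\CF\in \IndCoh(W_V)$. Suppose that for every $K$ and every $\xi\in V_K^*$ we have
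$$\Gamma\bigl(W_{\ker(\xi)},\CF_K|_{W_{\ker(\xi)}}\bigr)=0.$$
Then $\CF_0=0$.
\end{prop}

\begin{proof}
If $V=0$, take $\xi=0$. Otherwise let $\BP\simeq \BP^r$ be the space of hyperplanes in $V$, with its tautological sequence
$$0\to \CH\to V\otimes \CO\to \CO(1)\to 0.$$
The schemes $W_{\ker(\xi)}$, $\xi\neq 0$, form a family
$$\BP\overset{\pi}\longleftarrow \CW:=\Spec_\BP\bigl(\Sym(\CH^*[1])\bigr)\overset{\mu}\longrightarrow W_V,$$
where $\pi$ is quasi-smooth and $\mu$ is proper. By base change and the hypothesis, all fibers of $\pi_*\mu^!\CF$ vanish, so this object is zero. Therefore
\begin{equation} \label{e:Radon}
\Maps(\mu_*\pi^*(\det\CH),\CF)\simeq \Maps(\det \CH,\pi_*\mu^!\CF)=0.
\end{equation}

It remains to compute the coherent $\Lambda_V$-module $\mu_*\pi^*(\det\CH)$. Its underlying complex is
$$\bigoplus_{i=0}^r\Gamma(\BP,\wedge^i\CH^*\otimes \det\CH)[i]\simeq \bigoplus_{i=0}^r\Gamma(\BP,\wedge^{i}\CH)[r-i].$$
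For $1\leq i\leq r$, the bundle $\wedge^i\CH=\Omega^i(i)$ has no cohomology, because its Koszul resolution
$$0\to \wedge^{r+1}V\otimes \CO(i-r-1)\to \dots\to \wedge^{i+1}V\otimes \CO(-1)\to \wedge^i\CH\to 0$$
involves only $\CO(-1),\dots,\CO(-r)$. So our module has one-dimensional cohomology, placed in degree $-r$. It is therefore $\delta[r]$, and \eqref{e:Radon} says that $\CF_0=0$.
\end{proof}

\ssec{The criterion}

Combining the above, we obtain:

\begin{cor} \label{c:criterion}
Let $z$ be a $k$-point of a quasi-smooth algebraic stack $\CZ$, let $V=H^1(T_z(\CZ))$, and let $\CF\in \IndCoh(\CZ)$. Suppose that for every $K$ and every $\xi\in V^*_K$ there is a pointed map $g:(Z,z')\to (\CZ_K,z)$ from an affine quasi-smooth $K$-scheme such that:

\smallskip

\noindent{\em(i)} $g^!\CF_K$ is right orthogonal to $\Perf(Z)$;

\smallskip

\noindent{\em(ii)} $\xi$ vanishes on the image of $H^1(dg):H^1(T_{z'}(Z))\to V_K$.

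\smallskip

\noindent Then $\CF_z=0$.
\end{cor}

\begin{proof}
By Lemma \ref{l:points}, there is a pointed map $j:W_V\to \CZ$ inducing the identity of $V$. We verify the hypothesis of Proposition \ref{p:hyperplanes} for $j^!\CF$.

Given $\xi$, take $g$ as in the statement, put $V'=H^1(T_{z'}(Z))$, and choose $j':W_{V'}\to Z$ inducing the identity of $V'$. By (ii), $H^1(dg)$ is a map $\phi:V'\to \ker(\xi)$. By Lemma \ref{l:points}, the map $g\circ j'$ is homotopic to the composition
$$W_{V'}\overset{\phi}\longrightarrow W_{\ker(\xi)}\longrightarrow W_{V_K}\overset{j_K}\longrightarrow \CZ_K.$$
By (i) and Lemma \ref{l:transfer}(a), the restriction of $\CF_K$ to $W_{V'}$ has $\Gamma=0$. By Lemma \ref{l:transfer}(b), so does its restriction to $W_{\ker(\xi)}$.
\end{proof}

\section{The kernel of the constant term functor} \label{s:kernel}

In this section we prove Theorem \ref{t:kernel}. The schemes $Z$ required by Corollary \ref{c:criterion} will be the fibers of $\sfq$, rigidified at a point of the curve.

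\ssec{Framed local systems}

\sssec{}

Fix a point $x\in X$. Restriction to $x$ defines a map $\LS_H\to \pt/H$. For $N\in \Rep(H)=\QCoh(\pt/H)$, let $N_x$ be its pullback to $\LS_H$. Let
$$\LS_H^\fr:=\LS_H\underset{\pt/H}\times \pt$$
be the stack of local systems trivialized at $x$. We denote by $\rho:\LS^\fr_P\to \LS_P$ the resulting $P$-torsor, and set
$$\sfa:=\sfp\circ \rho,\qquad \sfb:=\sfq\circ \rho.$$

\begin{lem} \label{l:affine}
The map $\sfb:\LS_P^\fr\to \LS_M$ is quasi-smooth and affine.
\end{lem}

\begin{proof}
The relative tangent complex of $\sfq$ is $\Gamma(X_\dr,\fu_\sigma)[1]$, and $\rho$ is smooth. Hence $\sfb$ is quasi-smooth.

\medskip

The map $\LS_M^\fr\to \LS_M$ is affine. Using the lower central series of $U$, we are reduced to showing that $\LS^\fr_{H'}\to \LS^\fr_H$ is affine whenever $H'$ is an extension of $H$ by a finite-dimensional representation $N$.

Let $\sigma$ be a point of $\LS_H^\fr$ with values in an affine scheme $S$, and put
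$$C:=\on{Fib}\bigl(\Gamma(S\times X_\dr,N_\sigma)\to N\otimes \CO_S\bigr),$$
where the arrow is evaluation at $x$. The map $\pt/H'\to \pt/H$ is a gerbe banded by $N$. A lift of $\sigma$ to $\LS^\fr_{H'}$ is a trivialization of the pullback of this gerbe to $S\times X_\dr$ that extends the given trivialization along $S\times \{x\}$. So the stack of lifts is the derived zero locus of a section of the total space of $C[2]$.

The complex $C$ is perfect. Its geometric fibers have cohomology only in degrees $1$ and $2$, since a horizontal section vanishing at $x$ is zero. Thus, locally on $S$, it is a complex of vector bundles $C^1\to C^2$, and the total space of $C[2]$ is the quotient stack $C^2/C^1$. The zero section of this stack is an affine morphism, as required.
\end{proof}

\sssec{}

By the lemma, $\sfb^!$ preserves coherence. Since $\rho$ is a smooth cover, so does $\sfq^!$, and hence so does $\Eis_P$.

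\medskip

For $\CE\in \Coh(\LS_M)$ and $\CF\in \IndCoh(\LS_G)$, consider the functor on $\Rep(P)$ given by
$$\Phi_{\CE,\CF}(N):=\Maps(\sfq^!\CE,N_x\otimes \sfp^!\CF).$$
It is exact and commutes with colimits, because $\sfq^!\CE$ is compact. Its values on the trivial and the regular representations are
\begin{align}
\Phi_{\CE,\CF}(k)&\simeq \Maps(\Eis_P(\CE),\CF)\simeq \Maps(\CE,\CT_P(\CF)), \label{e:triv}\\
\Phi_{\CE,\CF}(\CO(P))&\simeq \Maps(\sfb^!\CE,\sfa^!\CF). \label{e:reg}
\end{align}
The second formula holds because $\CO(P)_x\otimes -\simeq \rho_*\rho^*$, while $\rho^*$ and $\rho^!$ differ by a shifted line bundle.

\ssec{Proof of Theorem \ref{t:kernel}}

Suppose that $\CT_P(\CF)=0$.

\sssec{Step 1}

For a $K$-point $\tau$ of $\LS_M$, let $Z_\tau$ be the fiber of $\sfb$ over $\tau$. By Lemma \ref{l:affine}, it is an affine quasi-smooth $K$-scheme, and $\sfa$ maps it to $(\LS_G)_K$. We claim:
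\begin{equation} \label{e:orth}
\text{for all $K$ and $\tau$, the object $\CF_K|_{Z_\tau}$ is right orthogonal to $\Perf(Z_\tau)$.}
\end{equation}

Let $\CE\in \Coh(\LS_M)$. If $N$ is a finite-dimensional representation of $M$, then
$$\Phi_{\CE,\CF}(N)\simeq \Maps(N^*_x\otimes \CE,\CT_P(\CF))=0.$$
The regular representation of $P$ is a filtered union of iterated extensions of such $N$. Hence $\Phi_{\CE,\CF}(\CO(P))=0$. By \eqref{e:reg}, this means that $\sfb_*(\omega_\sfb^{-1}\otimes \sfa^!\CF)$ is right orthogonal to every $\CE$, so this object is zero.

Taking its fiber at $\tau$, we find that $\CF_K|_{Z_\tau}$ is right orthogonal to a shifted line bundle on $Z_\tau$. On an affine scheme, the thick subcategory generated by such an object is all of $\Perf$. This proves \eqref{e:orth}.

\sssec{Step 2}

Let $\sigma$ be a geometric point of $\red_P$. Property \eqref{e:orth} persists under extension of scalars, so we may assume that $\sigma$ is a $k$-point. We apply Corollary \ref{c:criterion} with $V=H^2(X_\dr,\fg_\sigma)$.

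\medskip

Fix a non-degenerate invariant form on $\fg$; under it, $\fp$ is orthogonal to $\fu$. By Poincar\'e duality, a given $\xi\in V_K^*$ is the pairing with an element
$$A\in H^0(X_{K,\dr},\fg_{\sigma_K})=\on{Lie}(\Aut(\sigma_K)).$$
Every element of the Lie algebra of an affine algebraic group is tangent to a connected solvable subgroup \cite[14.25]{Bo}. Choose such a subgroup of $\Aut(\sigma_K)$ for $A$. It acts on the scheme of $P$-reductions of $\sigma_K$, which is proper and non-empty. By Borel's theorem \cite[10.4]{Bo}, it fixes a reduction $\sigma_P$. Thus $A$ is a section of $\fp_{\sigma_P}$, and $\xi$ vanishes on the image of
\begin{equation} \label{e:u}
H^2(X_{K,\dr},\fu_{\sigma_P})\to V_K.
\end{equation}

Set $\tau=\sfq(\sigma_P)$, and let $z'\in Z_\tau$ be given by $\sigma_P$ and any trivialization at $x$. The map $g:Z_\tau\to (\LS_G)_K$ factors through $\sfq^{-1}(\tau)$, whose tangent complex at $\sigma_P$ is $\Gamma(X_{K,\dr},\fu_{\sigma_P})[1]$. Hence $H^1(dg)$ factors through \eqref{e:u}. This gives condition (ii) of Corollary \ref{c:criterion}, and condition (i) is \eqref{e:orth}. Therefore $\CF_\sigma=0$.
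\qed

\section{Singular support and invariant polynomials} \label{s:inv}

In this section we recall the definition of singular support, restate the nilpotence condition in terms of invariant polynomials, and prove Proposition \ref{p:preserve}.

\ssec{Singular support: recollections}

\sssec{} \label{sss:torsion}

Let $\bC$ be a compactly generated DG category, and let $f:\on{Id}\to \on{Id}[2d]$ be a natural transformation. Call $\CF\in \bC$ \emph{$f$-local} if $f_\CF$ is an isomorphism, and \emph{$f$-torsion} if the object
$$\CF[f^{-1}]:=\on{colim}\,(\CF\overset{f}\to \CF[2d]\overset{f}\to \cdots)$$
is zero. By naturality, the actions of $f$ on $\Hom^\bullet(\CE,\CF)$ through $\CE$ and through $\CF$ agree. For compact $\CE$ we have
$$\Hom^\bullet(\CE,\CF[f^{-1}])=\Hom^\bullet(\CE,\CF)[f^{-1}].$$
Hence $\CF$ is $f$-torsion if and only if $f$ is locally nilpotent on $\Hom^\bullet(\CE,\CF)$ for all compact $\CE$. It also follows that $\CF[f^{-1}]$ is $f$-local. Since $\CF$ and $\CF[f^{-1}]$ have the same maps to any $f$-local object, the $f$-torsion objects form the left orthogonal of the $f$-local ones.

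\sssec{}

Let $\CZ$ be a quasi-smooth algebraic stack. The inertia group of $\CZ$ acts on every $\CF\in \IndCoh(\CZ)$, and its Lie algebra is $T(\CZ)[-1]$; see \cite[Chapter 8, Sects.~1 and 6]{GR}. This gives a natural transformation, the Atiyah class,
$$\on{at}_\CF:T(\CZ)[-1]\otimes \CF\to \CF.$$
A map $g:\CZ'\to \CZ$ induces a homomorphism of inertia groups compatible with these actions, so
\begin{equation} \label{e:at}
\on{at}_{g^!\CF}=g^!(\on{at}_\CF)\circ (dg\otimes \on{id}).
\end{equation}
In particular, each class in $H^1(\CZ,T(\CZ))$ defines a natural transformation $\on{Id}\to \on{Id}[2]$ on $\IndCoh(\CZ)$.

\sssec{} \label{sss:def}

If $Z$ is an affine quasi-smooth scheme, these operators and the functions on $Z$ define an action on $\IndCoh(Z)$ of the graded ring
$$\CO(\Sing(Z)):=\Sym_{H^0(Z,\CO)}H^1(Z,T(Z)).$$
Let $Y\subset \Sing(Z)$ be closed and conical. By definition, $\CF$ lies in $\IndCoh_Y(Z)$ if it is $f$-torsion for every homogeneous function $f$ vanishing on $Y$. On a stack, one imposes this condition on all smooth affine charts. See \cite[Sects.~4.1, 8.2 and G.2]{AG}, which builds on \cite{BIK}.

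\medskip

By the local nilpotence criterion of Sect.~\ref{sss:torsion}, it is enough to test any family of homogeneous functions that cuts out $Y$ set-theoretically.

\ssec{The action of invariant polynomials}

\sssec{} \label{sss:Gysin}

Let $H$ be one of $G,P,M$. Let $k_X$ and $\delta_x$ be the constant sheaf and the skyscraper at $x$ in the category of D-modules on $X$. Tensor the Gysin map $\delta_x[-2]\to k_X$ with the universal adjoint local system and take de Rham cohomology along $X$. We obtain a map
$$\gamma_H:\fh_x[-1]\to T(\LS_H),$$
functorial in $H$. It is Poincar\'e dual to the evaluation $A\mapsto A(x)$ of horizontal sections of $\fh^*_\sigma$.

\medskip

The composition $\delta_x[-2]\to k_X\to \delta_x$ vanishes, since $\on{Ext}^2(\delta_x,\delta_x)=0$. Hence $\gamma_H$ is killed by the differential $T(\LS_H)\to \fh_x[1]$ of the map $\LS_H\to \pt/H$. It follows that its pullback to $\LS^\fr_H$ lifts to a map
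\begin{equation} \label{e:lift}
\fh\otimes \CO[-1]\to T(\LS_H^\fr).
\end{equation}

\sssec{}

Now let $H$ be $G$ or $M$. Composing $\gamma_H$ with the Atiyah class gives a natural transformation
$$\theta:\fh_x\otimes \CF\to \CF[2],\qquad \CF\in \IndCoh(\LS_H).$$
Iterating it gives maps $\fh_x^{\otimes d}\otimes \CF\to \CF[2d]$. An invariant polynomial $f\in \Sym^d(\fh)^H$, viewed as a symmetric tensor, is a section of $\fh_x^{\otimes d}$. So it defines a natural transformation $f_\CF:\CF\to \CF[2d]$.

\begin{lem} \label{l:chart}
Let $g:Z\to \LS_H$ be a map from an affine quasi-smooth scheme that induces an isomorphism on $H^1$ of the tangent complexes, for example a smooth chart. Then $g^!(f_\CF)$ is the operator on $g^!\CF$ given by the function $(z,A)\mapsto f(A(x))$ on $\Sing(Z)$.
\end{lem}

\begin{proof}
Via $\gamma_H$, a section $y$ of $g^*\fh_x$ defines a class in $H^1(Z,T(Z))$, namely the function $(z,A)\mapsto \langle A(x),y\rangle$. By \eqref{e:at}, this class acts on $g^!\CF$ as $g^!(\theta)$ evaluated on $y$. Since $Z$ is affine, the pullback of $f$ is a sum of tensor products of such sections.
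\end{proof}

\begin{cor} \label{c:nilp}
Let $R$ be a set of homogeneous invariant polynomials whose common zero set in $\fh^*$ is the nilpotent cone, and let $S\subset \LS_H$ be closed. Then $\CF$ belongs to $\IndCoh_{\Nilp|S}(\LS_H)$ if and only if it vanishes outside $S$ and is $f$-torsion for all $f\in R$.
\end{cor}

\begin{proof}
All the conditions can be checked on smooth affine charts. An invariant polynomial of a horizontal section $A$ is constant on $X$, so $A$ is nilpotent if and only if $A(x)$ is. Hence, on a chart, $\Nilp|S$ is cut out by the functions $f(A(x))$ and the equations of $S$. Being torsion for the latter means vanishing outside $S$. Now apply Lemma \ref{l:chart}.
\end{proof}

\ssec{Passing to the Levi subgroup}

\sssec{}

Choose a splitting $M\subset P$, so that $\fg=\fu^-\oplus \fm\oplus \fu$. For $f\in \Sym^d(\fg)^G$, let $f_M\in \Sym^d(\fm)^M$ be its restriction to $\fm^*\subset \fg^*$. A cocharacter that centralizes $M$ and defines $P$ fixes the tensor $f$, so any term of $f$ that has a factor in $\fu^-$ also has one in $\fu$. Therefore
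\begin{equation} \label{e:HC}
f=f_M+(\text{tensors with at least one factor in }\fu).
\end{equation}

\begin{prop} \label{p:compare}
Let $\CE\in \Coh(\LS_M)$ and $\CF\in \IndCoh(\LS_G)$. Let $f$ act on
$$\Hom^\bullet(\Eis_P(\CE),\CF)=\Hom^\bullet(\CE,\CT_P(\CF))$$
through $\CF$, and let $f_M$ act through $\CE$. Then the two operators commute, and their difference is nilpotent.
\end{prop}

\begin{proof}
Both operators act on $\Phi_{\CE,\CF}(N)$, naturally in $N\in \Rep(P)$. They commute because one acts through the source and the other through the target. The objects $N$ for which $f-f_M$ is nilpotent on $H^\bullet(\Phi_{\CE,\CF}(N))$ form a thick subcategory. By \eqref{e:triv}, we must show that it contains $k$.

\medskip

We first show that it contains $\CO(P)$. On $\LS^\fr_P$ the bundles $\fg_x$ and $\fm_x$ are trivialized. So $\theta$ gives operators $\theta_y$ on $\sfa^!\CF$ for $y\in \fg$, and operators $\theta^M_{y}$ on $\sfb^!\CE$ for $y\in \fm$.

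Let $y\in \fp$, with image $\bar y\in \fm$. By \eqref{e:lift}, $y$ defines a natural transformation $\on{Id}\to \on{Id}[2]$ on $\IndCoh(\LS^\fr_P)$. By \eqref{e:at} and the functoriality of $\gamma_H$, this transformation is $\theta_y$ on $\sfa^!\CF$ and $\theta^M_{\bar y}$ on $\sfb^!\CE$. Hence
$$\theta_y\circ \psi=\psi\circ \theta^M_{\bar y}\qquad \text{for all }\psi\in \Hom^\bullet(\sfb^!\CE,\sfa^!\CF).$$
Thus $\fu$ acts by zero on this space, and the two actions of $\fm$ agree. By \eqref{e:HC} and \eqref{e:reg}, we get $f=f_M$ on $H^\bullet(\Phi_{\CE,\CF}(\CO(P)))$.

\medskip

Finally, $P/M$ is an affine space, so its de Rham complex is a finite resolution of $k$ by the $P$-modules $(\CO(P)\otimes \wedge^i(\fp/\fm)^*)^M$. Since $M$ is reductive, each of them is a direct summand of a finite sum of copies of $\CO(P)$. So our thick subcategory contains $k$.
\end{proof}

\sssec{Proof of Proposition \ref{p:preserve}}

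Let $f$ run over the homogeneous elements of $\Sym(\fg)^G$ of positive degree. They cut out the nilpotent cone in $\fg^*$. The $f_M$ cut out the nilpotent cone in $\fm^*$, because an element of $\fm$ is nilpotent in $\fm$ if and only if it is nilpotent in $\fg$. By Corollary \ref{c:nilp}, it suffices to treat one $f$ at a time.

\medskip

By Proposition \ref{p:compare}, if $f$ is locally nilpotent (resp., bijective) on $\Hom^\bullet(\Eis_P(\CE),\CF)$, then so is $f_M$. Here $\CE$ is any compact object, and $\Eis_P(\CE)$ is compact as well. Hence $\CT_P$ sends $f$-torsion objects to $f_M$-torsion objects, and $f$-local objects to $f_M$-local objects. Passing to left orthogonals in the second assertion, we see that $\Eis_P$ sends $f_M$-torsion objects to $f$-torsion objects.
\qed

\section{The main result} \label{s:main}

In this section we prove Theorem \ref{t:main}.

\ssec{Proof of points (a) and (b)}

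\sssec{}

By base change, objects in the image of $\Eis_P$ vanish outside $\red_P$. Together with Proposition \ref{p:preserve} and Corollary \ref{c:nilp}, this shows that $\Eis_P$ sends $\IndCoh_\Nilp(\LS_M)$ to $\IndCoh_{\Nilp|\red_P}(\LS_G)$.

\sssec{}

Suppose that $\CF\in \IndCoh_\Nilp(\LS_G)$ is right orthogonal to $\Eis_P(\IndCoh_\Nilp(\LS_M))$. Then $\CT_P(\CF)$ is right orthogonal to $\IndCoh_\Nilp(\LS_M)$. By Proposition \ref{p:preserve} it also belongs to this category, so it is zero. By Theorem \ref{t:kernel}, the fibers of $\CF$ at the points of $\red_P$ vanish.

\medskip

If $\CF$ also vanishes outside $\red_P$, then $\CF=0$ by Sect.~\ref{sss:fibers}. This proves (a). If $\CF$ vanishes outside $\red$, and the orthogonality holds for all $P\neq G$, then again all fibers of $\CF$ are zero. This proves (b).
\qed

\ssec{The irreducible locus}

\sssec{}

The category $\QCoh(\LS_G)$ sits inside $\IndCoh(\LS_G)$ by means of a fully faithful functor $\Xi$ with right adjoint $\Psi$. Both functors commute with restriction to smooth charts, up to a shifted line bundle \cite[Sects.~1.5 and 11.7]{Ga}. On an affine chart $Z$, the image of $\Xi$ is generated by $\CO_Z$, and the kernel of $\Psi$ is the right orthogonal of $\Perf(Z)$.

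\medskip

Every operator of positive degree vanishes on $\CO_Z$, since $H^{>0}(Z,\CO_Z)=0$. Hence
$$\QCoh(\LS_G)\subset \IndCoh_\Nilp(\LS_G).$$

\begin{lem} \label{l:irred}
If $\CF\in \IndCoh_\Nilp(\LS_G)$ and $\Psi(\CF)=0$, then $\CF$ vanishes outside $\red$.
\end{lem}

\begin{proof}
We must show that $\CF_\sigma=0$ for a geometric point $\sigma\notin \red$. Extending scalars, we may assume that $\sigma$ is a $k$-point. Put $V=H^1(T_\sigma(\LS_G))$. By Lemma \ref{l:points}, there is a pointed map $W_V\to \LS_G$ that factors through a smooth affine chart and induces the identity of $V$. Let $\CF'$ be the restriction of $\CF$ to $W_V$. By Lemma \ref{l:transfer}(a), we have $\Gamma(W_V,\CF')=0$.

\medskip

The local system $\sigma$ has no non-zero nilpotent horizontal section $A$. Indeed, its differential Galois group would centralize $A(x)$, and so would lie in the Jacobson--Morozov parabolic of $A(x)$, which is proper. Thus the functions $f(A(x))$ of positive degree cut out the origin in $V^*=\Sing(W_V)$. By Lemma \ref{l:chart} and Sect.~\ref{sss:def}, $\CF'$ is $v$-torsion for every $v\in V$.

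\medskip

Let $v_1,\dots,v_n$ be a basis of $V$. Define $\CE_0=\delta$ and
$$\CE_i=\on{Cone}(v_i:\CE_{i-1}[-2]\to \CE_{i-1}).$$
The $\Sym(V)$-module $\Hom^\bullet(\delta,\delta)$ is free of rank one. (By base change, the fiber of $\delta$ is the regular representation of the inertia group at $0$, that is, the enveloping algebra of $V[-2]$.) So $\Hom^\bullet(\CE_i,\delta)$ is a shift of $\Sym(V)/(v_1,\dots,v_i)$. For $i=n$ it is one-dimensional. Hence the minimal free resolution of the $\Lambda_V$-module $\CE_n$ has one generator, and $\CE_n$ is a shift of $\CO_{W_V}$.

It follows that $\Hom^\bullet(\CE_n,\CF')=0$. If $\Hom^\bullet(\CE_i,\CF')=0$, then $v_i$ is both bijective and locally nilpotent on $\Hom^\bullet(\CE_{i-1},\CF')$, so this space vanishes too. Descending to $i=0$, we obtain $\CF_\sigma=\Maps(\delta,\CF')=0$.
\end{proof}

\ssec{Proof of point (c)}

Let $\bC$ be the cocomplete subcategory generated by the images $\Eis_P(\QCoh(\LS_M))$ for all $P$. By point (a), it is contained in $\IndCoh_\Nilp(\LS_G)$.

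\medskip

If $P'\subset M$ is a parabolic with preimage $Q\subset P$, then $\LS_Q\simeq \LS_P\times_{\LS_M}\LS_{P'}$, and base change gives $\Eis_P\circ \Eis_{P'}\simeq \Eis_Q$. By induction on the semisimple rank, $\bC$ therefore contains $\Eis_P(\IndCoh_\Nilp(\LS_M))$ for all $P\neq G$. By point (b), it contains $\IndCoh_{\Nilp|\red}(\LS_G)$. (When $G$ is a torus, this last category is zero.)

\medskip

Now let $\CF\in \IndCoh_\Nilp(\LS_G)$, and consider the triangle
$$\Xi\Psi(\CF)\to \CF\to \CF''.$$
The first term belongs to $\bC$, by the case $P=G$. The third has nilpotent singular support and is killed by $\Psi$. By Lemma \ref{l:irred} it vanishes outside $\red$, so it also belongs to $\bC$. Hence $\CF\in \bC$.
\qed

\appendix

\section{Relation to other work} \label{s:other}

\ssec{Generation by Eisenstein series}

\sssec{}

The schemes $W_V$ serve as test objects in \cite[Sects.~6.3 and 7.8]{AG}, where they are studied by Koszul duality. Lemma \ref{l:affine} is a form of the cohomological affineness of $\sfq$ used in the proof of \cite[Proposition 13.4.4]{AG}. The fixed point argument appears in the proof of \cite[Proposition 13.4.5]{AG}, for nilpotent $A$ and the group $\mathbb G_a$; there it is said to be inspired by an argument of J.~Lurie.

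\medskip

We have not found Theorem \ref{t:kernel} in the literature. Once the fixed point argument is extended to arbitrary $A$, it can also be derived from the general theory of \cite{AG}. Its use here is that it has a direct proof, which makes that theory unnecessary.

\sssec{}

The original argument has been adapted to stacks of $L$-parameters by Y.~Takaya \cite{Ta}, and to Higgs bundles and related moduli stacks by R.~Hanson \cite{Ha}. The gluing theorem of \cite{AG2} refines generation to a full faithfulness statement, and relies on the theory of singular support. C.~Bu, T.~P\u{a}durariu and Y.~Toda \cite{BPT} construct semiorthogonal decompositions by parabolic induction, with pieces defined by weight conditions. They too treat all coherent sheaves first and impose nilpotent singular support afterwards.

\ssec{Dade's lemma}

Proposition \ref{p:hyperplanes} is a version, for exterior algebras, of Dade's lemma for infinitely generated modules. For elementary abelian groups, that lemma is due to D.~Benson, J.~Carlson and J.~Rickard \cite[Theorem 5.2]{BCR}. C.~Negron and J.~Pevtsova \cite{NP} prove a version for complete intersections by Koszul duality. The use of the whole projective family of hyperplanes follows D.~Orlov's passage from a complete intersection to a hypersurface \cite{Or}.

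\ssec{Invariant polynomials}

The action of $\Sym(\fg[-2])$ attached to a point of $X$ is constructed in \cite[Sects.~11.1 and 12.8]{AG}, using connections with a simple pole. The description of nilpotent singular support as support at the origin of $\Spec(\Sym(\fg)^G)$ is developed by C.~Elliott and P.~Yoo \cite{EY}. Formula \eqref{e:HC} is the weight argument familiar from the Harish-Chandra homomorphism.

\end{document}
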